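\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[letterpaper,centering,text={6.5in,9in}]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Cylinders between ellipsoids]{$J$-holomorphic cylinders between ellipsoids for Reeb orbits of arbitrary index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hind and Kerman asked for which $k$ a four-dimensional ellipsoid cobordism contains a regular $J$-holomorphic cylinder joining the Reeb orbits of Conley-Zehnder index $2k+1$. They found such cylinders for $k$ below the eccentricity of the inner ellipsoid. We remove the bound on $k$. For generic $J$ with standard ends, we give an arithmetic criterion which decides the question outside one explicit transitional range. In particular, cylinders exist for every $k$ once the inner ellipsoid is sufficiently eccentric relative to the outer one.
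\end{abstract}
\maketitle

\section{Introduction}

A regular cylinder in an ellipsoid cobordism can be glued to other curves to change their asymptotics, and this has been used to obstruct stabilized symplectic embeddings \cite{mcd}. Contact homology supplies only holomorphic buildings \cite{pa}, which may contain multiple covers of negative index. In this paper we determine, in all but a narrow range of cases, when there is an actual cylinder.

\subsection{The Setting}
Let $E_i=E(a_i,b_i)=\{\pi|z_1|^2/a_i+\pi|z_2|^2/b_i\le 1\}$, $i=1,2$, be ellipsoids with $E_1\subset\mathring E_2$ and with irrational \emph{eccentricities} $\rho_i=b_i/a_i>1$. The standard contact form $\lambda_i$ on $\partial E_i$ has two simple Reeb orbits, $\alpha_i$ and $\beta_i$, of periods $a_i$ and $b_i$. Among their iterates, the one with the $k$-th smallest period has Conley-Zehnder index $2k+1$. Let $X$ be the completion of $E_2\smallsetminus\mathring E_1$. As in \cite{hk}, an almost complex structure on $X$ is \emph{admissible} if it is tame and eventually cylindrical.

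Identify $\partial E_i$ radially with the unit sphere. The map
\[
\Phi_i(\tau,z)=(e^{2\pi\tau/a_i}z_1,\ e^{2\pi\tau/b_i}z_2)
\]
identifies its symplectization with $\C^2\smallsetminus 0$, and the usual complex structure pulls back to a cylindrical one; compare \cite{ms}. An admissible $J$ has \emph{standard ends} if it equals these two structures outside a compact set. The word \emph{generic} refers to the residual set of such $J$ specified in Definition \ref{gen}.

Fix $k\ge1$, and let $L_i$ be the period of the orbit of $\lambda_i$ with Conley-Zehnder index $2k+1$. Put
\[
(p,q)=\Big(\Big\lfloor\frac{L_2}{a_2}\Big\rfloor,\Big\lfloor\frac{L_2}{b_2}\Big\rfloor\Big),\qquad
(r,s)=\Big(\Big\lceil\frac{L_1}{a_1}\Big\rceil,\Big\lceil\frac{L_1}{b_1}\Big\rceil\Big).
\]
Then $p\ge q$, $r\ge s$, $p+q=k$ and $r+s=k+1$. We call $(p,q,r,s)$ \emph{basic} if it equals $(1,0,1,1)$ or $(k-1,1,k,1)$.

\subsection{The Results}
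Our subject is Question 1 of \cite{hk}.

\begin{question}
For which $k$ are the two orbits of Conley-Zehnder index $2k+1$ joined by a regular $J$-holomorphic cylinder in $X$?
\end{question}

Hind and Kerman \cite[Theorem 2]{hk} obtain such a cylinder for generic admissible $J$ when $k<\rho_1$ and the upper orbit is an iterate of $\alpha_2$. See also \cite[Lemma 2.5]{mcd}. Both papers give examples where no cylinder exists, using embedded contact homology or known symplectic embeddings. The virtual counts studied in \cite{si,ms} include contributions from buildings, so they do not settle the question.

By a \emph{$k$-cylinder} we mean a simple (somewhere injective) $J$-holomorphic cylinder joining these two orbits. For generic $J$, every cylinder of index zero is regular and covers a $k'$-cylinder for some $k'$ (Section \ref{index}). So it suffices to study $k$-cylinders.

\medskip
\noindent{\bf Answer 1.} {\it Outside a transitional range, existence is decided by comparing $r/s$ with $p/q$.}

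\begin{theorem}\label{main}
Let $J$ be generic with standard ends. When $q\ge1$, put $m=\lfloor p/q\rfloor+1$.
\begin{enumerate}
\item If $(p,q,r,s)$ is basic, there is a regular $k$-cylinder.
\item If it is not basic, and if $q=0$, or $r\le(m+1)s$, or $mq<(m+1)s$, there is no $k$-cylinder.
\item If $q\ge1$ and $r>(m+1)s$, there is a regular $k$-cylinder provided that one of the following holds:
\begin{enumerate}
\item $q=s+1$;
\item $p\ge(m+1)s$;
\item $r\le mq$, and either $p>q$ or $r>4s$.
\end{enumerate}
In particular, there is one whenever $r>(m+2)s$.
\end{enumerate}
\end{theorem}

The range $k<\rho_1$ of \cite{hk} is the case $s=1$. There we obtain a regular cylinder whichever orbit appears at the top, and it is simple if $q\ge1$ (Section \ref{cor}).

\medskip
\noindent{\bf Answer 2.} {\it For a fixed cobordism there can be cylinders for every $k$, and there is a threshold governing large $k$.}

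\begin{theorem}\label{slopes}
Let $J$ be generic with standard ends. Put $m=\lceil\rho_2\rceil$ and $\chi=(1+\rho_1)/(1+\rho_2)$.
\begin{enumerate}
\item If $\chi\ge4$, there is a regular cylinder for every $k$.
\item If $\rho_1>m+1$ and $\chi>\min\{\rho_1/m,\ (m+1)/\rho_2\}$, there is a regular $k$-cylinder for all sufficiently large $k$.
\item If $\rho_1<m+1$ or $\chi<(m+1)/m$, there are $k$-cylinders for only finitely many $k$.
\end{enumerate}
One of \textup{(2)} and \textup{(3)} applies to every pair of ellipsoids outside the boxes
\begin{equation}\label{box}
m-\tfrac1m<\rho_2<m,\qquad m+1<\rho_1<m+1+\tfrac1{m-1}.
\end{equation}
\end{theorem}

Thus, when $\rho_2<m-1/m$, the threshold is exactly $\rho_1=m+1$. For example, it is $\rho_1=3$ whenever $\rho_2<3/2$.

\medskip
\noindent{\bf What is not proved.} We do not decide the quadruples with $(m+1)s<r\le(m+2)s$ and $mq\ge(m+1)s$ that satisfy none of (a)--(c). Correspondingly, part of each box \eqref{box} remains open. We expect the conclusion of Theorem \ref{slopes}(2) to hold whenever $\rho_1>m+1$ and $\chi>(m+1)/m$. Also, unlike that of \cite{hk}, our statement for generic $J$ uses standard ends. Remark \ref{ends} explains what carries over to other ends.

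\subsection{Structure}
Section \ref{proof} shows that the existence of a $k$-cylinder does not depend on the generic $J$, and obtains the obstructions from an integrable model. The difficulty is that limiting buildings could contain multiple covers of negative index. We exclude them with a normal bundle count, modelled on the super-rigidity of spheres in dimension four \cite[Section 7]{we2}, together with a winding estimate at the ends.

Section \ref{braids} constructs cylinders from crossing changes between torus knots. Working with knots in a thickened torus for this purpose goes back to Feller \cite{fe}. The diagrams with one tooth used below are essentially the monotone links of Galashin and Lam \cite{gl}.

\section{Proof of Theorems \ref{main} and \ref{slopes}}\label{proof}

\subsection{The Plan}
Throughout, almost complex structures are admissible with standard ends. Theorem \ref{main} follows from three propositions; its last sentence is checked in Section \ref{cor}.

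\begin{proposition}\label{inv}
If some $J$ has a regular $k$-cylinder, then so does every generic $J$.
\end{proposition}

\begin{proposition}\label{obs}
In case \textup{(1)} of Theorem \ref{main}, some $J$ has a regular $k$-cylinder. In case \textup{(2)}, no generic $J$ has a $k$-cylinder.
\end{proposition}

\begin{proposition}\label{con}
If $q\ge1$, $r>(m+1)s$ and one of \textup{(a)--(c)} holds, then some $J$ has a regular $k$-cylinder.
\end{proposition}

\subsection{Index formula and genericity}\label{index}
For an orbit $\gamma$, define $|\gamma|$ by $\mathrm{CZ}(\gamma)=2|\gamma|+1$. The formulas in \cite{hk} give
\begin{equation}\label{iter}
d|\gamma|\le|\gamma^d|<d(|\gamma|+1).
\end{equation}
A genus zero curve with one positive puncture at $\gamma$ and negative punctures at $\gamma_1,\dots,\gamma_N$ has index $2(|\gamma|-\sum|\gamma_i|)$. All Conley-Zehnder indices are odd, so an immersed cylinder of index zero is regular for every $J$ \cite[Theorem 1]{we1}.

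Near a puncture, a curve is described in the chart $\Phi_i$ by two meromorphic functions $(z_1,z_2)$. Attach to the asymptotic orbit a pair $(p,q)$ or $(r,s)$ as in the introduction. At a positive puncture the pole orders are at most $(p,q)$, and at a negative puncture the vanishing orders are at least $(r,s)$. Equality holds for the coordinate whose axis contains the orbit.

Call that coordinate $x$ and the other one $y$, and let $\mu,\mu'$ be the corresponding entries of the pair. The end has a convergent Puiseux expansion
\[
y=\phi(x)=c_0x^{\theta_0}+c_1x^{\theta_1}+\cdots,\qquad \theta_0=\mu'/\mu,\quad\theta_1=\theta_0\mp1/\mu,
\]
with the upper sign at a positive puncture. The end is \emph{nondegenerate} if $c_0\neq0$ and, when $\gcd(\mu,\mu')>1$, also $c_1\ne0$.

\begin{definition}\label{gen}
A simple cylinder $v$ of index zero is \emph{good} if it is immersed, its ends are nondegenerate, and the following holds. If $\phi$ is a branch of the expansion of its positive end, and $w$ is a genus zero curve with one positive puncture along which $x\to\infty$ and $x(y-\phi(x))\to0$, then $w$ covers $v$.

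We call $J$ \emph{generic} if all simple genus zero curves with one positive puncture have nonnegative index, and all simple cylinders of index zero are good.
\end{definition}

For generic $J$, \eqref{iter} shows that the simple cylinder underlying a cylinder of index zero also has index zero. Both are then immersed, hence regular.

\begin{lemma}\label{path}
Generic structures are residual. Any two are joined by a path of generic structures which are standard outside one compact set.
\end{lemma}

\begin{proof}
Let $J$ vary in a large compact region separating the ends. We use the standard transversality statement for simple curves meeting this region, and for pairs of such curves with distinct images. Their universal moduli spaces are smooth, and conditions on finite jets at punctures, or on the derivative at an interior point, are cut out transversely. The usual proof applies: an element of the cokernel, with poles of finite order at the constrained points, vanishes on an open set and hence everywhere. See \cite{dr}, \cite[Section 6]{cm} and \cite[Corollary 3.17]{we1}.

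It remains to see that each failure has real codimension at least two. For negative index this follows from parity. A critical point, or the vanishing of one Puiseux coefficient, has codimension two.

In the last condition we may take $w$ simple. Suppose it meets the region and has positive orbit $\gamma$. Its Puiseux coefficients from the leading one down to that of $x^{-1}$ are prescribed by $v$, up to finitely many choices. These are $|\gamma|+1$ complex conditions on a curve of index at most $2|\gamma|$. If $w$ misses the region, it is a polynomial plane in the positive end, so $\oint y\,dx=0$. Then the coefficient of $x^{-1}$ in $\phi$ vanishes, which is a codimension two condition on $v$.
\end{proof}

\subsection{Proof of Proposition \ref{inv}}\label{compact}
Let $J_n\to J$, where the $J_n$ are generic and all are standard outside one compact set. Let $u_n$ be $k$-cylinders for $J_n$ converging to a building \cite{behwz}. Each curve of the building has exactly one positive puncture, and periods cannot increase as one descends through a symplectization level \cite[Lemmas 1 and 2]{hk}.

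Hence exactly one curve $C$ in $X$ lies on the chain joining the two ends. Its positive orbit has period at most $L_2$. The negative orbit through which the chain continues has period at least $L_1$. Write $C=v\circ h$ with $v$ simple and $\deg h=d$, and let $\gamma_\pm$ be the corresponding orbits of $v$. By \eqref{iter}, $d|\gamma_+|\le k<d(|\gamma_-|+1)$, so
\begin{equation}\label{gpm}
|\gamma_+|\le|\gamma_-|.
\end{equation}
If $v$ has nonnegative index, it is therefore a cylinder of index zero.

\begin{lemma}\label{simple}
If $v$ is a good cylinder of index zero, then $d=1$ and $v$ is a $k$-cylinder.
\end{lemma}

This implies Proposition \ref{inv}. A regular $k$-cylinder persists under perturbation, so we may start from a generic structure. Along a path as in Lemma \ref{path}, having a $k$-cylinder is an open condition by regularity and a closed condition by Lemma \ref{simple}.

\begin{proof}[Proof of Lemma \ref{simple}]
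If $d=1$ then $|\gamma_+|=k=|\gamma_-|$. Suppose that $d\ge2$. Since $v$ is regular, there are $J_n$-holomorphic cylinders $v_n\to v$. From now on $x,y,\phi,c_i$ refer to an end of $v_n$, and we view $x$ and $y$ as functions on the domain of $u_n$. Write $w_\gamma$ for the winding number along a loop $\gamma$.

Let $\Sigma$ be a sphere with finitely many open discs removed, lying in the domain of $u_n$. Suppose that $u_n$ is close to a cover of $v$ on $\Sigma$, and that the boundary circles lie near the punctures of this cover. On $\Sigma$, the curve $u_n$ is given by a section of the pulled back normal bundle of $v_n$. We take the normal fibres on the ends to be the lines $x=\mathrm{const}$, so that near $\partial\Sigma$ this section is
\[
\nu=y-\phi(x).
\]
It is not identically zero, because $u_n$ is simple and $d\ge2$. Its zeros count positively, by positivity of intersections. We move the boundary circles slightly to avoid them.

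A trivialization of $\Lambda^2TX$ which is standard on the ends identifies the normal bundle of $v_n$ with its cotangent bundle. So $\nu\,dx$ extends over $\Sigma$ as a one-form with a nonnegative count of zeros. Orient each component $\gamma$ of $\partial\Sigma$ as the boundary of the removed disc. The Poincar\'e--Hopf theorem gives
\begin{equation}\label{PH}
\sum_\gamma\big(w_\gamma(x\nu)-1\big)\le-2.
\end{equation}

Apply this to $C$, removing a small disc $\Delta$ about each of its punctures. Put $\kappa=r+s$ if $\Delta$ contains the negative puncture of $u_n$, put $\kappa=-(p+q)$ if it contains the positive puncture, and put $\kappa=1$ otherwise. Lemma \ref{wind} below gives $w_{\partial\Delta}(x\nu)\ge\kappa$. The left side of \eqref{PH} is then at least $(r+s-1)-(p+q+1)=-1$, a contradiction.
\end{proof}

\begin{lemma}\label{wind}
Let $\Delta$ be a small disc about a puncture of $C$, or about a negative puncture of any curve of the building which covers $v$. For large $n$ we have $w_{\partial\Delta}(x\nu)\ge\kappa$.
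\end{lemma}

\begin{proof}
We choose, in this order, a small $\delta$, a large $R$, a small $\Delta$ and a large $n$. Primes on functions denote derivatives in a coordinate on $\Delta$. A puncture of $u_n$ in $\Delta$ is called the \emph{marked point}; there $\ord(xy)\ge\kappa$. A Jordan curve $\gamma\subset\Delta$ is \emph{marked} if it encloses this point. Put $\kappa(\gamma)=\kappa$ if $\gamma$ is marked, and $\kappa(\gamma)=1$ otherwise.

\medskip
\noindent{\bf Step 1.} {\it The domain $S$.}
At a negative puncture, the part of the building below the puncture lies in the lower symplectization levels. So $x$ and $y$ are holomorphic on $\Delta$, and we put $S=\Delta\smallsetminus\{x=0\}$.

At the positive puncture, let $S$ be the set where $u_n$ lies in the positive end and $R\le|x|<\infty$. The marked point is a pole of $x$, since $u_n$ has nondegenerate ends. By the maximum principle, $S$ is $\Delta$ minus the marked point and finitely many open discs, which we call \emph{holes}. As $n\to\infty$, either $|y|\to\infty$ on the boundary of a hole, or this boundary converges to a loop near the positive puncture of one of the finitely many curves of the building in $X$. In both cases, the isolated points removed from $\Delta$ are called the \emph{punctures} of $S$.

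For a Jordan curve $\gamma\subset S$, the number $w_\gamma(x)$ counts the solutions of $x=\mathrm{const}$ inside $\gamma$, less the order of a pole. So it is monotone under inclusion of curves. It is nonnegative if $\gamma$ is unmarked, and at least the order of $x$ at the marked point otherwise. The same count applies to $y$ at a negative puncture, and at the positive puncture provided $|y|$ is large on $\gamma$. In these cases,
\begin{equation}\label{deg}
w_\gamma(y)\ge0\ \text{ if $\gamma$ is unmarked},\qquad w_\gamma(xy)\ge\kappa\ \text{ if $\gamma$ is marked}.
\end{equation}

\medskip
\noindent{\bf Step 2.} {\it Cuts.}
Put $S_0=S$ and $y_0=y$. We carry out round $i=0$ of the following construction, and also round $i=1$ if $\gcd(\mu,\mu')>1$. In either round $c_i\ne0$ and $\theta_i>-1$.

The function $F=y_i/x^{\theta_i}$ on $S_i$ is defined up to roots of unity. Choose a finite set of \emph{special values}, invariant under these roots. It contains $0$, $\infty$, $c_i$, and the limits of $F$ along the ends of the curves which produce holes in $S_i$. (A limit equal to $\lim_n c_i$ is represented by $c_i$.) Surround the special values by disjoint discs $\{|F-c|<\delta\}$ and $\{|F|>1/\delta\}$.

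Then $F$ sends the boundary of each hole into one of these discs, and sends $\partial\Delta$ into the disc about $c_i$. In round $1$ it sends the other boundary curves of $S_1$ into the disc about $\infty$. For generic $\delta$, the preimages of the boundary circles of the discs are disjoint smooth Jordan curves, which we call \emph{cuts}.

Let $S_{i+1}$ be the component adjacent to $\partial\Delta$ of the preimage of the disc about $c_i$. A branch of $x^{\theta_i}$ is singled out there, and we put $y_{i+1}=y_i-c_ix^{\theta_i}$. For a cut $\gamma$ belonging to the special value $c$, define
\[
W(\gamma)=w_\gamma\big(x(y_i-cx^{\theta_i})\big),
\]
with $c$ replaced by $0$ when $c=\infty$.

\medskip
\noindent{\bf Step 3.} {\it Every cut satisfies $W(\gamma)\ge\kappa(\gamma)$.}
We treat the rounds in order, and use induction on the number of cuts enclosed. Let $P$ be the region immediately inside $\gamma$.

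\smallskip
{\it Case 1: $F(P)$ misses the discs.} The function
\[
x^{1+\theta_i}F'=xy_i'-\theta_iy_ix'
\]
is single valued and holomorphic on $P$. Along a cut, $F-c$ has constant modulus and nonzero derivative, so $F'/(F-c)$ has winding number $-1$. Hence the displayed function has winding number $W-1$ along each boundary curve of $P$. At a puncture its order is at least $\ord(xy)-1$. There are no holes in $P$, so the argument principle gives $W(\gamma)-1\ge\kappa(\gamma)-1$.

\smallskip
{\it Case 2: $F(P)$ lies in the disc about a finite $c$.} Since $|F-c|$ decreases on entering $P$,
\[
W(\gamma)>(1+\theta_i)w_\gamma(x),\qquad W(\gamma')<(1+\theta_i)w_{\gamma'}(x)
\]
for every inner cut $\gamma'$ of $P$. This settles the case where $\gamma$ is unmarked. By monotonicity of $w(x)$, it also settles the case where some $\gamma'$ is marked.

Otherwise the marked point is a puncture of $P$. If $i=1$ or $c\neq0$, then $\ord y=\theta_0\ord x\le\theta_i\ord x$ at this point, so $W(\gamma)>\ord(xy)\ge\kappa$. If $i=0$, $c=0$ and $\theta_0>0$, then \eqref{deg} applies. If $i=0$, $c=0$ and $\theta_0=0$, we are at the positive puncture and $W(\gamma)>\ord x\ge\kappa$.

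\smallskip
{\it Case 3: $F(P)$ lies in the disc about $\infty$.} If $i=0$, then \eqref{deg} applies. It settles the marked case. In the unmarked case it gives $0\le w_\gamma(y)<\theta_0w_\gamma(x)$, so $W(\gamma)\ge1$.

If $i=1$, apply the argument principle to $xy_1$ on $P$. By the maximum principle, $P$ has a puncture or an inner boundary curve. Punctures, and cuts of either round, contribute at least $\kappa$ if marked and at least $1$ otherwise. On an end producing a hole in $P$, the function $y_1$ is asymptotic to a nonzero multiple of $x^\theta$ with $\theta>\theta_1>-1$. So holes also contribute at least $1$.

\medskip
\noindent{\bf Step 4.} {\it Conclusion.}
On the last domain $S_{i+1}$ a branch of $x^{1/\mu}$ has been singled out, so $x\nu$ is holomorphic there. Apply the argument principle once more. Along an inner cut, the remaining terms of $\phi$ have modulus less than $\delta|x|^{\theta_i}$, so $w(x\nu)=W$. Thus cuts and punctures contribute at least $\kappa$ if marked, and at least $1$ otherwise. At a negative puncture there are no holes and $x$ has a zero in $\Delta$, so the lemma follows.

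At the positive puncture it remains to show that each hole contributes nonnegatively. If its curve covers $v$, this follows from \eqref{PH} and the negative case just proved. Otherwise, since $v$ is good, on the end of that curve $\nu$ is asymptotic to a nonzero multiple of $x^\theta$ with $\theta\ge-1$. The contribution is then $(1+\theta)w(x)\ge0$.
\end{proof}

\subsection{Proof of Proposition \ref{obs}}
The functions $\psi_i=e^\tau\circ\Phi_i^{-1}$ on $\C^2\smallsetminus0$ are strictly plurisubharmonic. We have $\psi_1>\psi_2$ near the origin and $\psi_2>\psi_1$ near infinity. Their regularized maximum is a torus invariant K\"ahler potential whose Liouville manifold is $X$. This gives $X$ an integrable structure with standard ends.

Cutting off small changes of coordinates on the ends, we obtain an admissible $J_*$ with standard ends, again biholomorphic to $\C^2\smallsetminus0$. In its global coordinates $(Z_1,Z_2)$, the standard charts are
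\[
(Z_1,\ Z_2+\epsilon)\ \text{ at the positive end},\qquad (G,\ Z_2+\epsilon G)\ \text{ at the negative end},
\]
where $G=Z_1-f(Z_2)$ and $f(Z_2)=\sum_{i=1}^{k+1}f_iZ_2^i$. Here $\epsilon$ and all the $f_i$ are small and nonzero.

The line $Z_2=0$ and the graph $Z_1=\sum_{i<k}f_iZ_2^i$ are embedded cylinders with the orders $(1,0,1,1)$ and $(k-1,1,k,1)$. This proves the first assertion.

Now assume that $q=0$, $r\le(m+1)s$ or $mq<(m+1)s$, and that some generic $J$ has a $k$-cylinder. By Proposition \ref{inv} there are $k$-cylinders for generic $J_n\to J_*$. The curve $C$ of Section \ref{compact} is then a pair of polynomials in one variable with
\[
\deg Z_1\le p,\qquad\deg Z_2\le q,\qquad\ord_0G\ge r,\qquad\ord_0Z_2\ge s.
\]
We claim that its image is the line $Z_2=0$ or a graph $Z_1=g(Z_2)$ with $g$ a polynomial. This is clear if $q=0$. Otherwise put
\[
U=Z_1-\sum_{i<m}f_iZ_2^i,\qquad V=U-f_mZ_2^m.
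\]
Then $\deg U\le p$, $\deg V\le mq$ and $\ord_0V\ge\min\{r,(m+1)s\}$. If $r\le(m+1)s$, the polynomial
\[
Z_2U'-mUZ_2'=Z_2V'-mVZ_2'
\]
has degree at most $k-1$ and order at least $k$. It vanishes, so $Z_2=0$ or $U$ is a constant multiple of $Z_2^m$. If instead $r>(m+1)s>mq$, then $V=0$. This proves the claim.

Next we check that $v$ is a good cylinder of index zero. It is embedded. For the line, the index and nondegeneracy are immediate. For a graph we have $|\gamma_+|\ge2$. If $G$ vanished only to first order on $v$, we would have $\gamma_-=\alpha_1$, contradicting \eqref{gpm}.

So $e=\deg g\ge1$. The pole orders of $v$ are $(e,1)$, and its vanishing orders are $(o,1)$ with $o\le e+1$, since $f_{e+1}\neq0$. Hence $|\gamma_-|\le e+1\le|\gamma_+|$. By \eqref{gpm} equality holds throughout, so the ends are nondegenerate and carry the pairs $(e,1)$ and $(e+1,1)$.

Finally, suppose that $x(y-\phi(x))\to0$ along a curve $w$. Then the polynomial defining $v$ tends to zero along $w$. As $w$ is polynomial, it covers $v$. Thus $v$ is good, and Lemma \ref{simple} shows that $(p,q,r,s)$ is basic. \qed

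\subsection{Proof of Theorem \ref{slopes}}\label{cor}
We first record a computation. If (b) fails, then $r=p+q+1-s\le ms+q$. If also $q\ge2s$, this gives $r\le mq$. Now if $r>(m+2)s$ and (b) fails, then $q>2s$ and $r>4s$, so (c) holds. This proves the last sentence of Theorem \ref{main}.

Suppose next that $q\ge2s$. Then $(m+1)s\le p/2+2s\le p+s<r$. By the computation above, there is a $k$-cylinder unless $p=q$ and $2q+1\le5s$.

For $s=1$ and $q\ge2$ the only such exception is $q=2$, which is covered by (a). For $s=q=1$ the quadruple is basic. For $s=1$ and $q=0$, the $k$-fold cover of the $1$-cylinder is immersed of index zero, hence regular. So regular cylinders always exist when $s=1$.

To prove (1), let $s\ge2$. The definitions give
\[
(s-1)(1+\rho_1)<k<(q+1)(1+\rho_2).
\]
So $\chi\ge4$ implies $q\ge4s-4\ge2s$ and $k>8$. An exception would have $s=2$ and $p=q=4$, hence $k=8$. This proves (1).

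As $k\to\infty$ we have
\[
\frac{(p,q)}k\to\frac{(\rho_2,1)}{1+\rho_2},\qquad\frac{(r,s)}k\to\frac{(\rho_1,1)}{1+\rho_1}.
\]
Eventually the two definitions of $m$ agree, $p>q$, and the quadruple is not basic. Statements (2) and (3) are then the limiting forms of Theorem \ref{main}(3) and (2).

If neither applies, then $\rho_1>m+1$, $m\chi\le\rho_1$ and $\chi\rho_2\le m+1$. The last inequality says $\rho_1\le m+\chi$. So $\chi\le m/(m-1)$, which gives $\rho_1\le m+1+1/(m-1)$ and $1+\rho_2\ge m+1/\chi\ge m+1-1/m$. As the $\rho_i$ are irrational, \eqref{box} follows. \qed

\begin{remark}\label{ends}
Two cylindrical structures on $\R\times\partial E_i$ can be joined by varying only their restrictions to the contact planes. The orbit cylinders remain holomorphic, and their unbranched covers are regular. Gluing these to a regular $k$-cylinder changes the ends of $J$ at will. So Theorem \ref{main}(2) excludes regular $k$-cylinders for all admissible $J$. In cases (1) and (3), they exist for a nonempty open set of $J$ with any prescribed cylindrical ends.
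\end{remark}

\section{Cylinders from Braids}\label{braids}

In this section we prove Proposition \ref{con}. The letters $x,y,h,\theta,\nu$ take new meanings.

\subsection{Reduction to crossing changes}
Write $e(x)=\exp(2\pi ix)$. An \emph{$n$-braid} is a map $Z\colon\R/n\Z\to\C$ with $Z(y)\neq Z(y+a)$ for all integers $0<a<n$. It determines the transverse knot $y\mapsto(\epsilon Z(y),e(y))$, projected to $S^3$. Write $Z\succeq Z'$ if $Z'$ is obtained from $Z$ by braid isotopies, positive Markov destabilizations, and changes of positive crossings into negative ones. For small $\epsilon>0$ put
\[
T^\pm(P,n)=e(Py/n)\big(1+\epsilon\,e(\mp y/n)\big).
\]
For coprime $P$ and $n$ these are both the usual torus braid.

\begin{lemma}\label{real}
If $T^+(p,q)\succeq T^-(r,s)$, then some $J$ with standard ends has a regular $k$-cylinder.
\end{lemma}

\begin{proof}
Take the embedded holomorphic half cylinders $t\mapsto(t^p+t^{p-1},t^q)$ for large $|t|$ in the positive end, and $t\mapsto(t^r+t^{r+1},t^s)$ for small $|t|$ in the negative end. They are asymptotic to the required orbits. Their slices are transversely isotopic to the closures of $T^+(p,q)$ and $T^-(r,s)$.

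Positive destabilizations are transverse isotopies. So the hypothesis gives a regular homotopy of transverse knots between these slices. Traversed slowly, its trace in the symplectization $X$ is a symplectic annulus with transverse positive double points \cite[Lemma 2.4]{eg}. The condition that a trace be symplectic is affine in the speed and holds at speed zero. We may therefore slow the half cylinders down and join them to this annulus.

Two symplectic planes meeting transversely and positively are complex for a common tame structure. So the resulting immersed cylinder is holomorphic for some admissible $J$ with standard ends. It is simple and has index zero, hence is regular.
\end{proof}

\subsection{Diagrams}
A \emph{curve} is a piecewise linear path $\Gamma$ in the $(y,x)$-plane, with $y$ nondecreasing, which is invariant under translation by a vector $(n,P)\in\Z^2$. We call $y$ the \emph{time}, and say that $x$ increases to the \emph{right}. Segments of constant time are \emph{jumps} and have infinite slope $dx/dy$.

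We take curves in general position in $\R^2/\Z^2$. A periodic \emph{height} function $h$ which separates the two branches at each double point gives a braid $Z=e^he(x)$. Instantaneous motions are understood to be smoothed. In \emph{frame $M$} we record a braid $Z$ by $e(-My)Z$, that is, we subtract $M$ from all slopes. This removes $M$ full twists, and affects only the description of destabilizations.

Let $\Gamma^{\max}$ be the braid in which the branch of larger slope is higher at every double point, and let $\Gamma^{\min}$ be the opposite one. A strand overtaking another on the outside makes a positive crossing. So for all heights $h$,
\begin{equation}\label{maxmin}
\Gamma^{\max}\succeq(\Gamma,h)\succeq\Gamma^{\min}.
\end{equation}
A \emph{drop} is an instantaneous decrease of $h$. When a strand drops past another, the crossing is positive if the other strand is on its left, and negative if it is on its right. Hence
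\begin{equation}\label{rule}
\text{moving a strand to the right across a drop is allowed by }\succeq.
\end{equation}

\begin{lemma}\label{delete}
In frame $M$, let $\Gamma$ consist of parallel arcs alternating with straight segments of duration one. Suppose that the slope $\sigma$ of each segment is greater than $-M$ and less than the slope of the arcs. Form $\Gamma'$ by replacing each segment with a jump of length $\sigma+M$. Then $\Gamma^{\min}\succeq(\Gamma')^{\max}$.
\end{lemma}

\begin{proof}
Work in frame $0$, where the segments have positive slopes $\sigma+M$. A segment of least slope is higher at all of its double points. So we may place it above everything else, with increasing height and followed by a drop.

Push the segment to the right, keeping its final point fixed and creating a jump at its start, until it has almost zero slope. It can meet only its own drop, so \eqref{rule} applies. The outermost strand is now almost stationary for one unit of time and has a single crossing with the others. This crossing is positive, since the jump ends just to the left of the drop. Destabilize. The segment has been replaced by the required jump, lying above everything else.

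Take a remaining segment of least slope. It is higher at all its double points except those with jumps. By the crossing changes in \eqref{maxmin}, we may lift it above the jumps too, and repeat. At the end, all jumps lie above all arcs, and there are no other crossings.
\end{proof}

\subsection{Teeth}
Let $A_1,\dots,A_j$ be positive integers with sum $A$, forming a cyclic word with no nontrivial cyclic symmetry. Extend the word periodically. Given $n\ge1$, put
\[
D=n/A,\qquad\bar y_\nu=D(A_1+\dots+A_\nu),\qquad y_\nu=\bar y_\nu+\eta_\nu.
\]
The $\eta_\nu$ are very small, generic and $j$-periodic, with $\eta_0=0$. We order them so that $\eta_\nu<\eta_{\nu'}$ exactly when $(A_\nu,A_{\nu-1},\dots)$ is lexicographically larger than $(A_{\nu'},A_{\nu'-1},\dots)$.

The interval $[y_{\nu-1},y_\nu]$ is the $\nu$-th \emph{tooth}, and $\ell_\nu$ is its length. A time $y$ in its interior is \emph{critical} if $y\equiv y_{\nu'}\pmod1$ for some $\nu'$. At such a time put
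\[
N(y)=\max\big\{1,\ \lceil(y-\eta_{\nu'}-\bar y_{\nu-1})/D\rceil\big\}.
\]

\begin{lemma}\label{teeth}
Let $\Gamma$ be a curve of period $n$ with $x(0)=0$ and $x(y_\nu)-x(y_{\nu-1})=1-A_\nu$. Suppose that at each critical time of the $\nu$-th tooth,
\[
x(y)-x(y_{\nu-1})>1-N(y).
\]
Then $T^+(-A,n)\succeq\Gamma^{\min}$. If $-\Gamma$ denotes the image of $\Gamma$ under $x\mapsto-x$, then also $(-\Gamma)^{\max}\succeq T^-(A,n)$.
\end{lemma}

A jump at time $y_\nu$ is counted in the $\nu$-th tooth. For a single tooth, the hypotheses read
\begin{equation}\label{one}
x(0)=0,\qquad x(n)=1-A,\qquad x(y)>1-\lceil Ay/n\rceil\quad\text{for all integers }0<y<n.
\end{equation}

\begin{proof}
The second assertion is the mirror image of the first. We use the height $h=y-y_{\nu-1}$ on the $\nu$-th tooth, with a drop to height $0$ at $y_\nu$.

Let $\Gamma_0$ be the polygon with vertices $(y_\nu,-A_1-\dots-A_\nu)$. Push it slightly to the right near the times $\bar y_{\nu-1}+aD$, for integers $0<a<A_\nu$. Its coordinate $x_0$ then satisfies
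\begin{equation}\label{ref}
-N(y)<x_0(y)-x_0(y_{\nu-1})<1-N(y)
\end{equation}
at all critical times.

We claim that $T^+(-A,n)\succeq(\Gamma_0,h)$. Both curves are close to the line $x=-y/D$, which covers a simple closed curve in the torus $g=\gcd(A,n)$ times. If $g=1$, the braids are isotopic. In general they are satellites of the same knot. We compare their patterns, which are $g$-braids in the plane of height and lateral displacement.

In the pattern of $(\Gamma_0,h)$, heights cross only at drops. A strand which does not drop at nearly the same time passes to the right of the drop, giving a negative crossing. Among strands dropping at nearly the same time, the ordering of the $\eta_\nu$ makes the higher ones drop first. They stay to the left of the others and are again higher afterwards. So these strands can be lowered together without crossing one another.

Thus the pattern has only negative crossings. It is isotopic to $h+ih'$ for a smooth $n$-periodic function $h$, which we may take generic. Apply the heat flow to $h$, as in the theory of parabolic flows on braids \cite{gvv}. The graphs of the translates of $h$ can only lose crossings, and they lose them in pairs. After subtracting its mean and rescaling, $h$ converges to its first harmonic, which gives the pattern of $T^+(-A,n)$. Read backwards, each loss of a pair changes a positive crossing into a negative one. This proves the claim.

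The $y_\nu$ are distinct modulo $1$. So at the start of a tooth its strand is the lowest one, and inserting a jump of length $1$ there is an isotopy. Do this for every tooth. The new curve has the same drops as $\Gamma$. Now interpolate $x$ linearly to $\Gamma$, keeping the heights fixed.

Away from drops, distinct strands have distinct heights. So collisions occur only at critical times, when $x$ passes through an integer. By \eqref{ref}, the quantity $x(y)-x(y_{\nu-1})$ starts in $(1-N,2-N)$, and it ends above $1-N$. It therefore crosses integers only to the right. Now \eqref{rule} and \eqref{maxmin} finish the proof.
\end{proof}

\subsection{Proof of Proposition \ref{con}}
Put $j=q-s$, so that $r=p+j+1$. Since $(m+1)s<r\le(m+1)q-s$, we have $j\ge1$. By Lemma \ref{real} we must show that $T^+(p,q)\succeq T^-(r,s)$.

In both cases below we apply Lemma \ref{teeth} once with $j$ teeth and once with a single tooth, and apply Lemma \ref{delete} in between. We take $\max|\eta_\nu|\ll\epsilon\ll1$, with generic values.

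\medskip
\noindent{\bf Case 1.} {\it Condition \textup{(a)} or \textup{(b)} holds.}
Work in frame $M=m+1$. Put
\[
B=r-Ms\ge1,\qquad\theta=M-p/q\in(1,2].
\]
Since $r<Mq$, we have $B<Mj$. Condition (b) says that $B>j$, and (a) says that $j=1$. Write $B=B_1+\dots+B_j$ with $M\ge B_1\ge\dots\ge B_j\ge1$ and at most one entry different from $1$ and $M$. This word has no cyclic symmetry. Form its teeth with $n=s$.

Let $\Gamma$ be the following curve of period $q$, starting at the origin. For each $\nu$ in turn, it has an arc of slope $-\epsilon$ and duration $\ell_\nu$, and then a segment of duration one. The total change of $x$ along the two is $B_\nu-1-M$. Lemma \ref{delete} gives $\Gamma^{\min}\succeq(\Gamma')^{\max}$. On the curve $-\Gamma'$ we have $x(y)>x(y_{\nu-1})$ throughout the interior of each tooth. So Lemma \ref{teeth} gives $(\Gamma')^{\max}\succeq T^-(B,s)$.

It remains to prove $T^+(-\theta q,q)\succeq\Gamma^{\min}$ by checking \eqref{one}. We have $x(q)=B-j-Mj=1-\theta q$. It suffices to check, for $\epsilon=\eta_\nu=0$ and each integer $0<y<q$, that
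\begin{equation}\label{either}
x(y)>-y\qquad\text{or}\qquad H(y):=x(y)+\theta y>1,
\end{equation}
because $\lceil\theta y\rceil\ge y+1$.

Let $\nu_0$ be the last index with $B_{\nu_0}>1$, or $\nu_0=1$ if $j=1$. The segments before the $\nu_0$-th have slope $-1$. So $x(y)>-y$ up to the start of the $\nu_0$-th segment, and up to its end if $B_{\nu_0}=M$. If $\nu_0=j$, this covers every integer $0<y<q$.

Suppose that $\nu_0<j$. The $\nu$-th arc and segment together change $H$ by
\[
c+(B_\nu-1)(\theta s/B+1),\qquad c=\theta(s/B+1)-M.
\]
These changes sum to $1$ and $B>j$, so $c<0$. Hence $H>1$ at the end of the $\nu$-th segment for $\nu_0\le\nu<j$. On each later arc and segment together, $H$ is concave, so $H>1$ there for $y<q$. If $B_{\nu_0}<M$, the $\nu_0$-th segment has slope at most $-2\le-\theta$. Then $H$ is nonincreasing on it, so $H>1$ there too. This proves \eqref{either}.

\medskip
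\noindent{\bf Case 2.} {\it Condition \textup{(c)} holds and $j\ge2$.}
Work in frame $m$. Put
\[
A=mq-p,\qquad D=q/A\ge1,\qquad\theta=(r-ms)/s>1.
\]
The inequality $r\le mq$ says that $A>j$. We also have $A<mj$, that is, $p>ms$. Indeed, if $p\le ms$, then $r>(m+1)s$ gives $q\ge2s$. Then $ms\ge p\ge(m-1)q\ge2(m-1)s$ forces $m=2$, $p=q=2s$ and $r=3s+1\le4s$, which (c) excludes.

Write $A=A_1+\dots+A_j$ with $m\ge A_1\ge\dots\ge A_j\ge1$ and at most one entry different from $1$ and $m$. This word has no cyclic symmetry. Form its teeth with $n=q$.

Each tooth has length $\ell_\nu>1$. This is clear unless $A_\nu=D=1$. In that case, prefixing the smallest letter lowers a nonconstant word lexicographically, so $\eta_\nu>\eta_{\nu-1}$.

On the $\nu$-th tooth, let $\Gamma$ consist of an arc of slope $\epsilon$ and duration $\ell_\nu-1$, and then a segment of duration one. The total change of $x$ is $1-A_\nu$.

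We check the hypothesis of Lemma \ref{teeth}. On the arc, $x(y)>x(y_{\nu-1})$. Inside the segment, $x(y)-x(y_{\nu-1})>1-A_\nu$. There $N(y)=A_\nu$, unless $D=1$, $A_\nu\ge2$ and $y$ is within $O(\max|\eta_\nu|)$ of the start of the segment. In that event we still have $x(y)>x(y_{\nu-1})$, by our choice of $\epsilon$. Lemmas \ref{teeth} and \ref{delete} now give
\[
T^+(-A,q)\succeq\Gamma^{\min}\succeq(\Gamma')^{\max}.
\]

The curve $\Gamma'$ has period $s$. Up to small errors, its $\nu$-th jump occurs at time $Y_\nu$, and $x=P_\nu$ from then until the next jump, where
\[
Y_\nu=\bar y_\nu-\nu,\qquad P_\nu=(m+1)\nu-(A_1+\dots+A_\nu).
\]
In particular $Y_j=s$ and $P_j=\theta s-1$. To conclude that $(\Gamma')^{\max}\succeq T^-(\theta s,s)$, we check \eqref{one} for $-\Gamma'$. It suffices to show that
\begin{equation}\label{last}
P_\nu+1<\theta y\qquad\text{for }0\le\nu<j\text{ and all integers }y\ge\max\{1,Y_\nu\}.
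\end{equation}

Let $\nu_0$ be the last index with $A_{\nu_0}>1$. The increments of $\theta Y_\nu-P_\nu$ are
\[
c+(A_\nu-1)(\theta D+1),\qquad c=\theta(D-1)-m.
\]
They sum to $1$ and $A>j$, so $c<0$. Hence $\theta Y_\nu-P_\nu>1$ for $\nu_0\le\nu<j$, which gives \eqref{last} for these $\nu$.

For $\nu<\nu_0$ we have $P_\nu=\nu$ and $Y_\nu=\nu(mD-1)$. If $mD>2$, then $y\ge\nu+1$, and \eqref{last} follows from $\theta>1$. Otherwise $m=2$ and $p=q$. Then (c) gives $\theta>2$, so $\theta y>2y\ge\nu+1$. This proves \eqref{last}, and with it Proposition \ref{con} and Theorem \ref{main}. \qed

\end{document}
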